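\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\gr}{gr}

\title{Rational cohomology of the moduli space of trigonal curves: genus 6, and low weights in every genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the rational cohomology of the moduli space of trigonal curves of genus 6. For every $g\geq6$ we also determine, in all degrees, the part of weight less than $(16g+24)/7$. We apply Gorinov--Vassiliev's method to all Hirzebruch surfaces at once and relate its columns by elementary transformations.
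\end{abstract}

\section{Introduction}
This paper studies the rational cohomology of $\T_g$, the moduli space of smooth complex non-hyperelliptic curves of genus $g$ with a $g^1_3$. For $g\geq5$ the pencil is unique, and $\T_g$ is a smooth Deligne--Mumford stack of dimension $2g+1$.

The cases $g=3,4$ follow from work of Looijenga \cite{Loo} and Tommasi \cite{Tom}. Zheng \cite{Zh1} proved that the cohomology of $\T_5$ consists of $\Q$, $\Q(-1)$, $\Q(-3)$, $\Q(-11)$, in degrees $0,2,5,12$. For general $g$, she computed $H^i(\T_g;\Q)$ when $i<\lfloor g/4\rfloor$ \cite{Zh2}. Canning and Larson \cite{CL} showed that the rational Chow ring is $\Q[\kappa_1]/(\kappa_1^3)$ for $g\geq6$. As for weights, Ma \cite{Ma1} considered triple covers of the affine line with $n$ simple branch points, and proved that the weights of $H^i$ exceed $i$ by at least $3(i-n/3)/10$.

We first settle the next genus.

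\begin{teo}\label{six}
We have
$$H^i(\T_6;\Q)=\begin{cases}
\Q,&i=0;\\ \Q(-1),&i=2;\\ \Q(-2),&i=4;\\ \Q(-3),&i=5;\\
\Q(-11),&i=12;\\ \Q(-13)^{\oplus2},&i=13;\\ 0,&\text{otherwise.}
\end{cases}$$
\end{teo}

With $\mathbf L=[\Q(-1)]$, the Hodge--Grothendieck polynomial of $\T_6$ is thus
$$2\mathbf L^{13}t^{13}+\mathbf L^{11}t^{12}+\mathbf L^3t^5+\mathbf L^2t^4+\mathbf Lt^2+1.$$
In both genera 5 and 6, a wide gap in weight separates a few classes from the others. The second theorem shows that this happens in every genus and identifies the classes below the gap.

\begin{teo}\label{all}
Let $g\geq6$ and $h=\lfloor g/3\rfloor$, and let $w_g$ be the largest integer smaller than $(16g+24)/7$. Then
$$W_{w_g}H^i(\T_g;\Q)=\begin{cases}
\Q(-i/2),&i=0,2,4;\\
\Q(-h-1),&i=2h+1;\\
\Q(-h-2),&i=2h+3\text{ and }3\nmid g;\\
0,&\text{otherwise.}
\end{cases}$$
Every other weight of $H^i(\T_g;\Q)$ is at least $i+g/2+3$.
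\end{teo}

There is no restriction on the degree, and $w_g$ exceeds the middle weight $2g+1$. The odd classes account for the secondary term in the number of cubic function fields \cite{Kur,Ahl}. We do not determine the remaining classes for $g\geq7$, and we do not claim that $16/7$ is optimal.

Both proofs use Gorinov--Vassiliev's method \cite{Vas,Gor,Tom}. An elementary transformation turns a curve with marked singular points into a curve of smaller genus with marked points. This is the discriminant-reducing identity of \cite{BST}, which Zhao and Kural used to count points (see \cite{Kur}). It expresses the spectral sequence through local systems on configuration spaces of $\PP^1$. We show that most of these are constant, and that the others carry an action of $\mathfrak{sl}_2$.

Section 2 contains preliminaries. Section 3 sets up the method, and Section 4 proves the two theorems. Appendix A treats the configurations that do not contribute.

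\section{Preliminaries}
The base field is $\mathbf C$, or $\overline{\F}_p$ with $p>5$. In the second case $\Q$ stands for $\Q_\ell$ and weights are those of Frobenius. We use the standard theory of weights and perverse sheaves \cite{Del,BBD}. Statements proved for all $p>5$ pass to $\mathbf C$ by spreading out. Self-duality is meant up to shift and twist. We put $P_m=\Sym^m\PP^1$ and $G=PGL_2$, and we write $\rho$ for the two-dimensional irreducible representation of $\fS_3$.

\subsection{Configuration spaces}
Let $B(Y,r)$ be the space of $r$-element subsets of $Y$, with its sign local system $\pm\Q$. For a complex $K$, let $\Lambda^rK$ be the sign-isotypic summand of $K^{\otimes r}$. Then
$$H_c^\bullet(B(Y,r);\pm\Q)=\Lambda^rH^\bullet_c(Y).$$
We call a family of configurations \emph{trivial} if its twisted cohomology with compact supports vanishes. Thus $B(\A^1,r)$ is trivial for $r\geq2$, $B(\PP^1,r)$ for $r\geq3$, and $B(Y,r)$ for $r\geq5$ if $Y$ is a Hirzebruch surface. Let $s_r$ be the extension by zero of $\pm\Q$ from $B(\PP^1,r)$ to $P_r$. By the first vanishing it is \emph{clean}, that is, equal to the derived direct image.

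\begin{lem}\label{tworow}
For $5\leq m\leq8$, the constituents of the $\fS_m$-module $\mathrm{sgn}\otimes H^\bullet_c(\mathcal M_{0,m})$ with at most two rows are as follows: none for $m=5$; $[4,2]$ in degree 3 for $m=6$; $[4,3](-1)$ in degree 5 for $m=7$; and $[6,2]\oplus[4,4]$ in degree 5 for $m=8$.
\end{lem}
\begin{proof}
The group $H_c^{m-3+j}(\mathcal M_{0,m})$ is a sum of copies of $\Q(-j)$ \cite{Get}, so the equivariant point count determines it. Write this count, twisted by the sign, in Schur polynomials of $x,y$. Multiplied by $(-1)^m(q^3-q)$, it is the part of degree $m$ of
$$\prod_{p\in|\PP^1_{\F_q}|}(1-x^{\deg p}-y^{\deg p})=(1-x-y)\prod_{i,j}(1-qx^iy^j)^{l(i,j)},$$
where $1-x-y=\prod(1-x^iy^j)^{l(i,j)}$. The parts of degree $5,6,7,8$ are $q^3-q$ times $0$, $-s_{4,2}$, $q\,s_{4,3}$ and $-s_{6,2}-s_{4,4}$.
\end{proof}

\subsection{Triple covers}
For even $N$, let $\V_N$ be the stack of pairs $(E,f)$, where $E$ is a bundle of rank 2 and degree $N/2$ on $\PP^1$ and $f$ is a section of $W=\Sym^3E\otimes\det E^{-1}$. Such pairs are equivalent to finite flat triple covers of $\PP^1$ \cite{Woo}. The cover is smooth exactly when the zero scheme $C_f\subset\PP(E)$ is a smooth curve. Let $X_N\subset\V_N$ be the locus where the discriminant is not identically zero. The divisor of the discriminant gives a map $\br:X_N\to P_N$.

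If $E=\OO(\alpha)\oplus\OO(\beta)$ with $\alpha\leq\beta$, the Maroni invariant is $e=\beta-\alpha$, and the coefficients of $X^3,X^2Y,XY^2,Y^3$ in $f$ have degrees
\begin{equation}\label{degrees}
(\delta,\ \alpha,\ \beta,\ 2\beta-\alpha),\qquad \delta=2\alpha-\beta.
\end{equation}
On $X_N$ we have $\alpha\geq0$. The connected covers form the open and closed substack $X_N^+$ where $\alpha\geq1$.

The variety of binary cubics with a marked root is smooth, and its map to the space of binary cubics is small. The derived direct image of $\Q$ is therefore $\Q\oplus\lambda$, with $\lambda[4]$ perverse and self-dual. At a form with $3,2,1$ distinct roots the stalk of $\lambda$ has dimension $2,1,0$, and at the zero form it is $\Q(-1)[-2]$. Hence $\Lambda^3\lambda=0$, and $\epsilon=\Lambda^2\lambda$ is the sign local system extended by zero. By Lemma \ref{clean}, $\epsilon[4]$ is also perverse, pure and self-dual.

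For a reduced divisor $D$ on $\PP^1$, let $\lambda_D$ and $\epsilon_D$ be the tensor products of the pullbacks of $\lambda$ and $\epsilon$ under evaluation at the points of $D$. Let $X_N(D)$ parametrize points of $X_N$ with a marked root over each $p\in D$. Finally, let $\J_m$ be the stack of divisors $D\in P_m$ with a rank 2 bundle and a cubic form on the scheme $D$.

\begin{lem}\label{basic}
\begin{itemize}
\item[a.] $X_N$ is a smooth proper Deligne--Mumford stack of dimension $N$, and restriction $P_m\times X_N\to\J_m$ is smooth. In particular the $X_N(D)$ form a smooth proper family over $B(\PP^1,m)$.
\item[b.] The map $X_N(D)\to P_N$ is small. For $N\leq4$, $X_N\to P_N$ has finite fibres.
\item[c.] If $H+D$ is reduced and $H\neq0$, then $H^i(X_N;\epsilon_H\otimes\lambda_D)=0$ for $i\neq N$.
\item[d.] If $p\notin D$ and $U\subset X_N$ is the locus of covers smooth over $p$, then $H^i_c(U;\lambda_D)=0$ for $i<N-2$.
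\end{itemize}
\end{lem}
Properness, and smallness without marks, are known \cite{Deo,Cha}. We include the arguments.
\begin{proof}
a. The map $\operatorname{End}E\to W$ given by $f$ is injective, and its cokernel $Q$ has length $N$. Deformations of $(E,f)$ trivialized along $D$ are governed by $R\Gamma(Q(-D))$, so they are unobstructed. This gives smoothness and the dimension. Automorphism groups embed in $\fS_3$, and $\alpha\geq0$ gives finite type.

Consider a cover over the fraction field of a discrete valuation ring $R$. By Abhyankar's lemma, after a finite extension it extends \'etale over the generic point of the special fibre of $\PP^1_R$. Its direct image across the finitely many remaining points is reflexive, hence locally free. Any extension in $X_N$ agrees with this one off a finite set, hence everywhere.

b. A fibre of $\br$ contains finitely many normalizations. If the divisor has multiplicity $\mu$ at $p$, we must then choose an order of colength $i\leq\mu/2$ in a maximal order $R$ over $\OO_p$. It corresponds to a sublattice of $R/\OO_p$. The orders with cyclic quotient correspond to roots of the form of $R$ modulo $\mathfrak m_p^i$. There are at most three, because a multiple root does not lift modulo $\mathfrak m_p^2$. The other sublattices vary in dimension at most $i-2$. A mark adds at most one dimension, and only if $i\geq2$. Since $2(i-1)<\mu-1$, both claims follow.

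c. The complex is extended by zero from the preimage of an affine open subset of $P_N$. By b.\ and Artin vanishing there is no cohomology in degrees $i<N$. Self-duality gives the rest.

d. Stratify $U$ by the multiplicity $j\in\{0,1,2\}$ of $\br$ at $p$. Each stratum is open in the preimage of an orbit of binary cubics, so by a.\ it is smooth of dimension $N-j$, with or without marks. It is proper and small over the space $\A^{N-j}$ of divisors with this multiplicity. For $j=2$, note that having a triple root at $p$ is a closed condition. Now apply Artin vanishing.
\end{proof}

\subsection{Elementary transformations}\label{elm}
Let $Z\subset\Sing C_f$ have at most two points in each fibre, and put $E'=\ker(E\to\OO_Z(1))$. Locally the points are $[1:0]$ over $t_1=0$ and $[0:1]$ over $t_2=0$. The two base points may coincide, and we take $t_2=1$ if there is only one point. With respect to $E'$ the form becomes
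$$f'=f(t_2X,t_1Y)/(t_1t_2)^2.$$
The curve $C_f$ is singular at $Z$ if and only if $f'$ is regular and vanishes at $[0:1]$ over $t_1=0$ and at $[1:0]$ over $t_2=0$. Call these points $Z'$. The construction works in families and is invertible.

Over a fibre containing two points of $Z$, it divides $f$ by the equation of the fibre, and the singular points of $f$ in that fibre are the roots of $f'$. We use this description also for fibres containing more than two points. Define the \emph{level} of $Z$ as $\sum_p\min(2,|Z_p|)$. Then configurations of level $k$ in $\Sing C_f$, over $X_n$, correspond to configurations of the same size and level in $C_{f'}$, over $X_{n-2k}$.

\section{Gorinov--Vassiliev's method}
From now on $g\geq6$ and $n=2g+4$. The stack $\T_g$ is the quotient by $G$ of the locus of smooth covers in $X_n^+$.

We use the method in the language of sheaves. Let $\sigma:\Sigma\to\V_n$ be the proper map with fibres $\Sing C_f$. The alternating cochains of the fibre powers of $\sigma$ form a complex $\mathsf R$ whose $r$-th \emph{column} is $\Lambda^rR\sigma_*\Q[-r]$, for $r\geq0$. The cohomology of this column is the twisted cohomology of the stack of triples $(E,f,Z)$ with $Z\in B(\Sing C_f,r)$. On stalks the differential is the exterior product with $1\in H^0(\Sing C_f)$. So $\mathsf R$ resolves the constant sheaf on the locus of smooth covers, extended by zero.

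Having level at least $k$ is an open condition, and it is preserved by adding points. It therefore defines a subcomplex $F^k\mathsf R$. Put
$$S(m,N)=H^\bullet_c\big(B(\PP^1,m)\times X_N;\ \pm\Q\otimes\lambda_D\big).$$

We need some complexes on $\J_k$. Let $A_k$ be the sign part of the direct image of $\bigotimes_i(\Q\oplus\lambda)_{p_i}$ along $(\PP^1)^k\to P_k$. It computes the twisted cohomology of the $k$-point subsets of $C_f$ lying over a given divisor. Define $K_k$ in the same way from $\bigotimes_i\lambda_{p_i}$. If $*$ denotes direct image under addition of divisors, then
\begin{equation}\label{AK}
A_k=\bigoplus_{a+m=k}s_a*K_m.
\end{equation}
Over $2H+D$ with $H+D$ reduced, $K_m$ equals $\epsilon_H\otimes\lambda_D$. Over all other divisors it vanishes. Let $K_m^\circ$ be its restriction to reduced divisors, extended by zero.

\begin{prop}\label{level}
For $N=n-2k$,
$$H^{\bullet+k}(X_n;\gr_F^k\mathsf R)=\bigoplus_{a+m=k}\Lambda^aH^\bullet(\PP^1)\otimes S(m,N).$$
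This comes from a $G$-equivariant isomorphism of complexes on $P_n$, where $(D,x)\in P_k\times X_N$ lies over $2D+\br(x)$.
\end{prop}
\begin{proof}
Apply Section \ref{elm} and push $\gr^k_F\mathsf R[k]$ forward to $P_k\times X_N$, sending $Z$ to $\sum_p\min(2,|Z_p|)\,p$. The result is pulled back from a complex $A'$ on $\J_k$. Projection to the column $r=k$ gives a map $A'\to A_k$.

Over a fixed divisor, $A'$ is an external tensor product. A simple point contributes $\Q\oplus\lambda$. A double point contributes $[\Lambda^2(\Q\oplus\lambda)\to\Lambda^3(\Q\oplus\lambda)]$, which is quasi-isomorphic to $\Q\otimes\lambda\subset\Lambda^2(\Q\oplus\lambda)$. Points of higher multiplicity contribute zero.

Up to a common shift, all these complexes are perverse on the fibres of $\J_k\to P_k$. Such complexes form an abelian category, on which restriction to fibres is exact \cite{HS}. In it, $A'$ and $\bigoplus s_a*K^\circ_m$ are subobjects of $A_k$ that agree on every fibre. Hence they are equal.
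\end{proof}

\subsection{Monodromy}
The groups $H^i(X_N;\lambda_D)$ form a local system $\LL^i_{m,N}$ on $B(\PP^1,m)$. By Lemma \ref{basic}.a it is pure of weight $i$, hence geometrically semisimple.

\begin{prop}\label{const}
The local system $\LL^i_{m,N}$ is geometrically constant if $N>2m-8$, and also if $i\neq N$.
\end{prop}
\begin{proof}
Let $N>2m-8$. By purity, semisimplicity and Chebotarev's theorem, it suffices to show that the sum over $X_N(\F_q)$ of the trace $\lambda_D(f)$, weighted by automorphisms, does not depend on $D\in B(\PP^1,m)(\F_q)$. We sum instead over all $(E,f)\in\V_N$ with $e\leq e_1$, for a large $e_1$, and treat the forms with zero discriminant separately.

Over a finite field $\kappa$, the trace of $\lambda$ is the number of roots minus one. It equals $|\kappa|^{-1}\sum_\xi\psi(\xi(f))$, where $\psi$ is a nontrivial additive character and $\xi$ runs over the multiples of evaluations at points of $\PP^1(\kappa)$. These $\xi$ are the dual cubic forms that are zero or have a triple root. Serre duality then gives
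$$\sum_{f\in H^0(W)}\lambda_D(f)=q^{N+4-m}\,\#\{\gamma\in H^0(W^\vee\otimes\omega(D)):\gamma(p)\text{ is of this kind for all }p\in D\}.$$
The discriminant of $\gamma$ has degree $4m-8-N<2m$ and vanishes doubly on $D$. So it is zero. It remains to study, on both sides, the forms with zero discriminant.

The zero form contributes independently of $D$. Any other such section of a twist of $\Sym^3E$ is uniquely $\ell^2\ell'$, where $\ell:L\to E$ is a line subbundle and $\ell'\neq0$ is a section of a twist $E_1$ of $E$. Write $0\to L_1\to E_1\to L_2\to0$ for the extension given by $L$, and let $c\in H^0(L_2)$ be the image of $\ell'$. Put $b=\deg E-2\deg L$. Then $e=-b$ if $b\leq0$, and $e\leq b$ otherwise. The existence of $\ell'$ bounds $b$ from above. So for large $e_1$ the condition $e\leq e_1$ depends only on $\deg L$, which we now fix.

For $c=0$ the extension is arbitrary and $\ell'\in H^0(L_1)$. For fixed $c\neq0$, the pairs consisting of an extension and a lift $\ell'$ are classified by $\ell'|_{\operatorname{div}c}\in H^0(L_1|_{\operatorname{div}c})$. For $\gamma$, the condition at $D$ says that $c$ vanishes on $D$, so the count depends only on $m$. For $f$, the factor of $\lambda_D(f)$ at $p$ is $1$ if $c(p)\neq0$, is $|\kappa(p)|$ if $\ell'(p)=0$, and is $0$ otherwise. For fixed $c\neq0$ the average of $\lambda_D(f)$ is therefore $1$. For $c=0$ its sum over $\ell'$ is $q^m(|H^0(L_1(-D))|-1)$. This proves the first claim, which includes all cases with $m\leq3$.

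Now let $m\geq4$, $i<N$, $p\in D$ and $D'=D-p$. On $X_{N+4}$, form the analogue of $\mathsf R$ for the singular points over $p$, and tensor it with $\lambda_{D'}$. By Section \ref{elm} the four columns have cohomology
$$H^\bullet(X_{N+4};\lambda_{D'}),\quad H^\bullet(X_{N+2};\lambda_{D'}\oplus\lambda_D),\quad H^\bullet(X_N;\lambda_D\oplus\epsilon_p\otimes\lambda_{D'}),\quad H^\bullet(X_N;\epsilon_p\otimes\lambda_{D'}).$$
They are pure, so the spectral sequence degenerates at $E_2$. By Lemma \ref{basic}.c and d, the map
$$H^i(X_{N+2};\lambda_{D'}\oplus\lambda_D)\longrightarrow H^i(X_N;\lambda_D)$$
is onto. By induction on $m$ and descending induction on $N$, the braids that return $p$ to itself act trivially. These generate the braid group as $p$ varies. The case $i>N$ follows by duality.
\end{proof}

Let $\LL_{m,N}$ be the sum of the nonconstant irreducible summands of $\LL^N_{m,N}$. For $m\geq3$ the space $B(\PP^1,m)$ is trivial, so
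\begin{equation}\label{S}
S(m,N)=H_c^{\bullet-N}(B(\PP^1,m);\pm\Q\otimes\LL_{m,N}),
\end{equation}
and this vanishes unless $0\leq N\leq2m-8$.

\subsection{An action of $\mathfrak{sl}_2$}
The following construction imitates Nakajima's Hecke correspondences \cite{Nak}. Blow up the marks in $\PP(E)$ and subtract each exceptional curve once from $C_f$. This gives a flat family of curves $\mathcal C\to X_N(D)$. The inverse elementary transformation at $w\in\mathcal C$ creates a singular point, and the blow-up makes the images of the marks well defined. We obtain a map $\mathcal C\to X_{N+2}(D)$, birational onto the divisor $\Delta$ of singular covers. Over an unramified point it glues the two sheets not containing $w$. Let $u$ be the operator defined by the correspondence $\mathcal C$, and $u'$ the one defined by its transpose.

\begin{prop}\label{sl2}
These operators preserve $\bigoplus_NH^\bullet(X_N;\lambda_D)$, and $u'u-uu'=3(N+4-m)$ on the $N$-th summand. Hence, if $N+N^*=2m-8$ and $N^*\leq N$, a power of $u$ gives an isomorphism
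$$\LL_{m,N^*}\big(-\tfrac{N-N^*}2\big)\cong\LL_{m,N}.$$
\end{prop}
\begin{proof}
Let $J_p$ be the correspondence that forgets the mark over $p$ and chooses it again. The common kernel of the $J_p$ is $H^\bullet(X_N;\lambda_D)$. Both $uJ_p$ and $J_pu$ are cycles of dimension $N+1$ on the locus where $\br(x')-\br(x)$ is twice a point. By Lemma \ref{basic}.b, the fibres of this locus over a stratum of codimension $c>0$ in $P_N\times\PP^1$ have dimension less than $c$. So the two cycles are determined over general points, where they agree. This and its transpose prove the first claim.

Adding a node over one point commutes with resolving a node over another, and two nodes can be smoothed independently. So $u'u-uu'$ is a cycle of dimension $N$ supported on $X_N(D)\times_{P_N}X_N(D)$. By smallness it is determined by its value on a general point $x$, with smooth curve $C$. Here $uu'$ contributes nothing, and $u'u(x)$ is a zero-cycle of degree $\Delta\cdot C$ whose points have the same cover as $x$.

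The marks can change only if $w$ is one of the two unmarked points over some $p\in D$. The mark then becomes the node, and it can be lifted to the third sheet. A local model is $y^2=(t-s)^2-\eta$, with a mark $y$ over $t=0$. In it $\Delta$ is $\{y=\pm s\}$, so each of these $2m$ points has multiplicity one. Thus
$$u'u-uu'=(\Delta\cdot C-2m)+\sum_{p\in D}(J_p-1).$$

We compute $\Delta\cdot C$ on $X_{N+2}$. The discriminant hypersurface in $P_{N+2}$ has degree $2(N+1)$. It pulls back to $\Delta+3T$, where $T$ is the divisor of total ramification. The image of $C$ in $P_{N+2}$ has degree $6$. The curve $C$ meets $T$ when $w$ is one of its $N$ ramification points. Near such a point the family is $(X-s)(X^2-t)$, and the equation of $T$ restricts to $s^3$. So $\Delta\cdot C=12(N+1)-9N=3(N+4)$, which gives the commutator.

By Proposition \ref{const}, $\bigoplus_N\LL_{m,N}$ has finite rank. It is a representation of $\mathfrak{sl}_2$ in which $\LL_{m,N}$ has weight $N+4-m$. The last claim follows.
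\end{proof}

\section{Application of the method}
Let $\V^+\subset\V_n$ be the locus $\alpha\geq1$. Let $\mathsf R^{\geq5}\subset\mathsf R$ consist of the columns $r\geq5$, and let $\mathsf R^{\leq4}$ be the quotient. The \emph{excess} of a class in compactly supported cohomology is its degree minus its weight. Classes from column $r$ have excess at least $r$. So over any substack of $[\V^+/G]$, the complexes $\mathsf R$ and $\mathsf R^{\leq4}$ have the same cohomology in excess at most $3$.

\subsection{Columns 0--4}
\begin{prop}\label{low}
The cohomology $H^\bullet_c([\V^+/G];\mathsf R^{\leq4})$ is Poincar\'e dual, in dimension $2g+1$, to the graded space displayed in Theorem \ref{all}.
\end{prop}
\begin{proof}
The stratum with Maroni invariant $e$ is $[H^0(W)/G_e]$, where $G_e$ is an extension of $G$ by $\operatorname{Aut}E$. The ring $H^\bullet(BG_e)$ is polynomial in three variables. By Lemma \ref{four}, the equivariant Borel--Moore homology of column $r\leq4$ is a free module $M_r$ of rank $\binom4r$. It is of Tate type and has excess exactly $r$. The cohomology of $\mathsf R^{\leq4}$ on the stratum is therefore dual to the homology of
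$$0\to M_4\to M_3\to M_2\to M_1\to M_0\to0.$$
For $r\leq3$, the homology at $M_r$ is part of the homology of the Maroni stratum of $\T_g$, so it is finite-dimensional. The homology at $M_4$ is then torsion-free of rank zero, hence zero. The acyclicity lemma \cite{PS} says that, over a regular ring of dimension 3, a free complex of length 3 whose higher homology has finite length is acyclic. Applied to $M_4\to\dots\to M_1$, it gives exactness at $M_3$ and $M_2$. So only excess $0$ and $1$ occur, on each stratum and hence on $[\V^+/G]$.

The part of excess $0$ is dual to $\bigoplus_iW_iH^i(\T_g)$. Each Maroni stratum is open in a vector bundle over $BG_e$, so this space is spanned by algebraic cycles. By \cite{CL} it has dimension at most one in degrees $0,2,4$ and vanishes in all other degrees. It now suffices to compute the Euler characteristic in each weight.

Put $x=q^{-1}$. Strata with $\delta<0$ contain no smooth curves, so by the above they contribute nothing. For $\delta\geq0$ we divide the count of Lemma \ref{four} by $|G_e(\F_q)|$. This is $q^{e+6}(1-x)^2(1-x^2)$ for $e>0$ and $q^7(1-x)(1-x^2)^2$ for $e=0$. Up to the factor $q^{2g+1}$, the stratum $e=0$ gives $1-x^3$, and a stratum $e>0$ gives $x^{e-1}$ times the following.
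\begin{center}
\begin{tabular}{c|c|c|c}
$\delta=0$&$\delta=1$&$\delta=2$&$\delta\geq3$\\\hline
$1$&$1+x$&$1+x-x^3$&$(1+x)(1-x^3)$
\end{tabular}
\end{center}
Since $\delta=(g+2-3e)/2$, exactly one stratum $e_0$ has $0\leq\delta\leq2$. For $g=3h,3h+1,3h+2$ we have $(e_0,\delta)=(h,1),(h+1,0),(h,2)$. The strata $e<e_0$ add up to $(1+x+x^2)(1-x^{e_0-1})$. The total is $1+x+x^2-x^{h+1}$ if $3\mid g$, and $1+x+x^2-x^{h+1}-x^{h+2}$ otherwise.
\end{proof}

\subsection{The remaining columns}
\begin{lem}\label{rest}
$H^\bullet_c(\V^+;\mathsf R^{\geq5})=H^\bullet(X_n;F^5\mathsf R)$.
\end{lem}
\begin{proof}
By Lemma \ref{nonred} we may replace $\V^+$ by $X_n^+$. Over the disconnected covers, column $r$ is given by a gerbe over $B(\PP^1,r)\times P_{n-2r}$, which is trivial for $r\geq3$. So we may replace $X_n^+$ by $X_n$.

A configuration of at least five points and level at most four has three points in a fibre. By Section \ref{elm}, it is enough to show that $H^\bullet(X_N;\epsilon_H\otimes\lambda_D)=0$ when $H\neq0$, $m=\deg(2H+D)\leq4$ and $N>0$. This group is a stalk of the direct image $\mathcal K$ of $K_m$ along $P_m\times X_N\to P_m$. By Proposition \ref{const} and the cleanness of $s_m$, the part of $\mathcal K$ over reduced divisors splits off. Its complement $\mathcal K'$ is a sheaf in degree $N$, by Lemma \ref{basic}.c, with support of dimension less than $m$. Thus $\mathcal K'[m+N]$ lies in negative perverse degrees. It is its own Verdier dual by Proposition \ref{selfdual}, so it is zero.
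\end{proof}

The covering argument in the next proof is close in spirit to Ma's extrapolation from finitely many cases \cite{Ma2}.

\begin{prop}\label{weights}
Let $m\geq3$ and $N^*=2m-8-N$. The weights of $S(m,N)$ are at most $N+m+2+\min(m/2,N^*)$.
\end{prop}
\begin{proof}
We prove the bounds $N+3m/2+2$ and $2N+m+2$. By Proposition \ref{sl2}, the second bound for $S(m,N^*)$ gives the bound $N+m+2+N^*$ for $S(m,N)$.

Let $\mathcal K$ be the direct image of $K_m$ on $P_m$, and let $\mathcal F=\mathcal H^N(\mathcal K)$, a sheaf of weights at most $N$. By Lemma \ref{basic}.c and Proposition \ref{const}, the other cohomology sheaves of $\mathcal K$ are sums of copies of $s_m$. For reduced $H$, put $m'=m-2\deg H$ and $\Pi_H=2H+P_{m'}$. Let $\Pi_H^\circ$ consist of the divisors $2H+D$ with $H+D$ reduced. Off $\Pi_H^\circ$, the sheaf $\mathcal F|_{\Pi_H}$ lives on strata fibred over $B(\PP^1\setminus H,j)$, $j\geq1$, with fibres $\Pi^\circ_{H+H'}$. By descending induction on $\deg H$, a bound $w$ for $S(m,N)$ follows if $H^\bullet(\Pi_H;\mathcal F)$ has weights at most $w-2\deg H$ for every $H$.

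For the second bound, project to $X_N$. The cohomology of a fibre is $\epsilon_H\otimes\Lambda^{m'}H^\bullet_c(\PP^1\setminus H;\lambda)$. The locus where $f$ vanishes on exactly $v$ fibres has dimension at most $N-3v$. There $H_c^2(\PP^1\setminus H;\lambda)$ has dimension at most $v+2$, so the exterior power has weights at most $m'+v+2$. This gives the bound $2N+m'+2$.

For the first bound we show that $H^i(\Pi_H;\mathcal F)=0$ for $i>3m'/2+2$. Take $\nu=\lfloor m'/6\rfloor+1$ points $t_1,\dots,t_\nu\notin H$. The open sets $U_j\subset\Pi_H$ of divisors with multiplicity at most $5$ at $t_j$ cover $\Pi_H$. Let $\iota$ be the inclusion in $U_j$ of the locus where this multiplicity is at least $3$.

Near a divisor with multiplicity $k\in\{3,4,5\}$ at $t_j$, the complex $K_m$ on $\Pi_H\times X_N$ is a smooth pullback of an external product with one factor $K_k$, by Lemma \ref{basic}.a. This factor vanishes over divisors with a triple point, and it is self-dual by Proposition \ref{selfdual}. Hence $\iota^!\mathcal K=0$. The same holds for $s_m|_{\Pi_H}$, so $\iota^!\mathcal F=0$.

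Stratify an intersection of $l$ of the $U_j$ by the multiplicities at the corresponding points. Strata with a multiplicity at least $3$ carry no local cohomology. The others are affine, and are local complete intersections of codimension at most $2l$. Since $\mathcal F$ lies in perverse degrees at most $m'$, Artin vanishing shows that the intersection has no cohomology above degree $m'+2l$. By Mayer--Vietoris, $\Pi_H$ has none above degree $m'+3\nu-1\leq3m'/2+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{all}]
Consider a nonzero summand in Proposition \ref{level} with $k\geq5$. Then $a\leq2$, $m\geq3$ and $N^*\geq0$, and
$$n-2a=N+2m=4m-8-N^*.$$
In particular $k\geq(n+8)/4=g/2+3$, and the excess is at least $k$. Since $\min(m/2,N^*)\leq(3m+N^*)/7$, the weights of $S(m,N)$ are at most $(6(n-2a)-8)/7+2$. The factor $\Lambda^aH^\bullet(\PP^1)$ adds at most $2$, and nothing if $a=0$. So $H^\bullet(X_n;F^5\mathsf R)$ has weights at most $(6n+8)/7$.

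Dividing by $G$ lowers this bound by $6$ and preserves the bound on the excess. The Poincar\'e dual classes then have weight at least $2n-(6n+8)/7=(16g+24)/7$. The classes of Proposition \ref{low} have smaller weight. By Lemma \ref{rest}, the long exact sequence of $\mathsf R^{\geq5}\to\mathsf R\to\mathsf R^{\leq4}$ therefore breaks into
\begin{equation}\label{ses}
0\to H^\bullet_c([X_n/G];F^5\mathsf R)\to H^\bullet_c(\T_g)\to H^\bullet_c([\V^+/G];\mathsf R^{\leq4})\to0.
\end{equation}
Dualizing gives the theorem.
\end{proof}

\subsection{Spectral sequence in genus 6}
Let $n=16$. By \eqref{S}, the summands of level $k\geq5$ that can be nonzero have $(a,m,N)$ equal to
$$(0,6,4),\quad(0,7,2),\ (1,6,2),\ (2,5,2),\quad(0,8,0),\ (1,7,0),\ (2,6,0).$$

For $N=0$ we have $X_0=B\fS_3$ and $\LL^0_{m,0}=(\rho^{\otimes m})^{\fS_3}$. The Schur functors $[4,2]$, $[4,3]$, $[6,2]$, $[4,4]$ of $\rho$ have invariants of dimension $1,0,1,1$. So Lemma \ref{tworow} gives these terms. For $N=4$, Proposition \ref{sl2} gives $\LL_{6,4}=\LL_{6,0}(-2)$.

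For $N=2$, a cover is the disjoint union of $\PP^1$ and a conic $y^2=\varphi$, with $\varphi\in P_2$. Here $\lambda=\Q\oplus\chi_\varphi$, where $\chi_\varphi$ is the quadratic Kummer sheaf extended by zero. So $S(m,2)$ splits according to the size, necessarily even, of the subset $I\subset D$ on which we take $\chi_\varphi$. The case $I=\emptyset$ is trivial. For fixed $I\neq\emptyset$, the cohomology along $P_2$ is the second exterior power of $H^1$ of the double cover branched at $I$. It is zero for $|I|=2$, and is the constant $\Q(-1)$ in degree 2 for $|I|=4$.

For $|I|=6$ we fix $\varphi$ instead. If $m=6$, then $\Lambda^6H^\bullet(\PP^1;\chi_\varphi)=0$. If $m=7$, fix the remaining point at $\infty$. We need the cohomology along $P_2$ of $\Lambda^6\mathcal G$, where $\mathcal G=R\Gamma_c(\A^1;\chi_\varphi)$. This complex vanishes where $\varphi(\infty)=0$. On monic $\varphi$, the complex $\mathcal G$ has a constant class in degree 1, coming from $\infty$, and a class in degree 2 when $\varphi$ is a square. Multiplication by the fifth power of the first class identifies $\mathcal G[-5]$ with $\Lambda^6\mathcal G$. Finally, $\mathcal G$ has no compactly supported cohomology, as one sees by integrating over the constant term of $\varphi$ first.

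So only $|I|=4$ contributes, through the $\fS_4\times\fS_{m-4}$-invariants in Lemma \ref{tworow}. The first page of the spectral sequence converging to $H^\bullet_c([X_{16}/G];F^5\mathsf R)$ is therefore the one in Table \ref{tab}.

\begin{table}[h]\centering
\caption{The first page, by total degree.}\label{tab}
\medskip
\begin{tabular}{c|c|cc|cc}
14&&$\Q(-2)$&$\Q(-2)$&&\\
13&$\Q(-2)$&&&$\Q^{\oplus2}$&$\Q(-1)$\\
12&&&$\Q(-1)$&&\\\hline
$(a,m,N)$&$(0,6,4)$&$(0,7,2)$&$(1,6,2)$&$(0,8,0)$&$(2,6,0)$\\
level&6&\multicolumn{2}{c|}{7}&\multicolumn{2}{c}{8}
\end{tabular}
\end{table}

\begin{lem}\label{diff}
The differential $d_1$ is nonzero on the class of level 6 and on the class of degree 12.
\end{lem}
\begin{proof}
We work over $\mathbf C$ and do not divide by $G$. This tensors the table with $H^\bullet_c(G)$, which lives in degrees 3 and 6. In total degree at least 18 we thus see the table shifted by 6, with the same differentials. We construct homology classes whose boundaries pair nontrivially with the two given classes.

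\emph{Multiplicities.} Push the filtered complex forward to $P_{16}$. By Lemma \ref{basic}.b, $\gr^k_F\mathsf R[k]$ becomes a sheaf for $k=7,8$. For $k=6$ there is also a cohomology sheaf in degree 2, arising from the forms in $X_4$ that vanish at a point of $D$. The class of level 6 nevertheless comes from the sheaf in degree 0. Indeed, the obstruction lies in $H_c^{11}$ of the space of six points with one distinguished, with coefficients in $\pm\Q\otimes\rho^{\otimes5}$. This group is zero by duality: the $\fS_5$-constituents of $H^1(\mathcal M_{0,6})=[4,2]$ have two rows, while those of $\mathrm{sgn}\otimes\rho^{\otimes5}$ have at least three.

On a compact semialgebraic set $\Omega$ of dimension $d$, the group $H^d$ of a constructible sheaf is generated by classes supported near general points. Consider a homology class of $\gr^k_F\mathsf R$ of degree $d+k$ supported on $\Omega$. Its pairing with our classes then depends only on its \emph{multiplicities}, the linear forms it defines on the stalks at general points of $\Omega$. The boundary map preserves supports.

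Over $2(p_1+\dots+p_8)$ with distinct $p_i$, a cover with \'etale normalization has one node over each $p_i$. Up to $\fS_3$, it is given by choosing for each $i$ the sheet that is not glued. Multiplicities on such covers thus consist of a tensor in $(\Q^3)^{\otimes8}$ for each set of marked nodes. The boundary map unmarks one node at a time, with alternating signs. The decomposition of Proposition \ref{level} comes from $\Q^3=\Q\mathbf1\oplus\rho$ at the marked nodes. The operator $u$ adds a freely moving unmarked node with the vector $\mathbf1$.

\emph{The cycles.} The space $\mathcal M_{0,6}$ is the complement of a real affine arrangement, so its Borel--Moore homology in degree 3 is spanned by real chambers. The generator $y$ dual to $S(6,0)$ in degree 9 is therefore supported on the 9-dimensional set of divisors $D_0\in P_6$ that lie on a circle. Its multiplicities are tensors $\tau\in\rho^{\otimes6}$. By Proposition \ref{sl2}, $u^2y\neq0$, and hence $uy\neq0$.

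Take first the class $[\PP^1]\times uy$ of level 7. It is supported on the 13-dimensional set of divisors $2(D_0+p+p')$. Its multiplicity is $\tau\otimes\mathbf1\otimes\mathbf1$, with $D_0$ and one of $p,p'$ marked. Unmarking a point of $D_0$ leaves a marked vector $\mathbf1$, so it gives nothing in the summand $(0,6,4)$. Unmarking the free point gives the multiplicities of $\pm u^2y$. Hence the boundary pairs nontrivially with the class of level 6.

Take next the class $([\PP^1]\wedge[\infty])\times y$ of level 8. It is supported on the 11-dimensional set of divisors $2(D_0+p+\infty)$, with all nodes marked. In the summand $(1,6,2)$ its boundary has two terms, obtained by unmarking $p$ or $\infty$. The class of degree 12 lies in $H^0(\PP^1)\otimes S(6,2)$. To pair with it, we forget the position of the marked point that carries $\mathbf1$. The first term becomes $\pm uy$. The second is contracted to a set of dimension 9 and gives zero. So this pairing is nonzero as well.
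\end{proof}

\begin{proof}[Proof of Theorem \ref{six}]
Differentials preserve weights. After Lemma \ref{diff}, Table \ref{tab} leaves $\Q(-2)$ in degree 14 and $\Q^{\oplus2}$ in degree 13, and no further differential is possible. Since $\dim\T_6=13$, these are dual to $\Q(-11)$ in degree 12 and $\Q(-13)^{\oplus2}$ in degree 13. By \eqref{ses}, the other classes are those of Theorem \ref{all}.
\end{proof}

As a check, for $n=14$ only the terms $(0,6,2)$ and $(1,6,0)$ are nonzero. The same cancellation leaves one class, dual to $\Q(-11)$ in degree 12, in agreement with \cite{Zh1}.

\appendix
\section{Trivial configurations}

\subsection{Clusters of at most five points}
Let $\mathcal A_k$ be the stack of finite schemes of length $k$ that embed locally in a plane. The Hilbert scheme of $k$ points on a smooth surface is smooth over $\mathcal A_k$. The space of binary cubics is smooth over $\mathcal A_3$.

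\begin{lem}\label{clean}
For $k\leq5$, the sign local system on the reduced schemes is clean on $\mathcal A_k$.
\end{lem}
\begin{proof}
We use the purity argument of Kazhdan and Lusztig \cite{KL}. Let $I$ be the intermediate extension, placed in degree 0 on the open part. We must show that it vanishes at non-reduced schemes. There are finitely many isomorphism classes \cite{Poo}. Take a counterexample $Z_0$ with $k$ minimal and with no other counterexample specializing to it. By the K\"unneth formula $Z_0$ is local.

Suppose that $Y\to\mathcal A_k$ is a smooth $\mathbf G_m$-equivariant family over an affine variety of dimension $d$, contracted to a point $0$ with fibre $Z_0$. The locus of fibres isomorphic to $Z_0$ is an affine space $\A^b$. The stalk $I_0=H^\bullet(Y;I)$ is pure and lies in degrees less than $d-b$. Its dual $H_c^\bullet(Y;I)$ is pure and lies in degrees greater than $d+b$. Let $\mu$ be the M\"obius function of finite $\F_q$-schemes, equal to zero on non-reduced ones. Then
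$$(-1)^k\sum_{Z\in Y(\F_q)}\mu(Z)=\operatorname{tr}H^\bullet_c(Y;I)-q^b\operatorname{tr}I_0.$$
The two terms on the right have no weight in common. So if the sum vanishes for all $q$, then $I_0=0$, a contradiction.

We give such a family for each local algebra of embedding dimension at most 2 and length at most 5. For $j\geq1$ and $c\neq0$, the sum of $\mu$ over monic polynomials of degree $j$ with constant term $c$ is $-1$, because the nontrivial characters modulo $x$ have $L$-function $1$.

\emph{The ideal $(y,x^k)$, $k\geq2$.} Take all monic polynomials of degree $k$.

\emph{The ideal $(xy,x^i+y^j)$, $i,j\geq2$.} Take the versal family
$$xy=a,\qquad x^i+b_1x^{i-1}+\dots+b_{i-1}x+y^j+c_1y^{j-1}+\dots+c_{j-1}y+c=0.$$
For each $a\neq0$, eliminating $y$ gives all monic polynomials of degree $i+j$ with constant term $a^j$. These contribute $-(q-1)$ in total. For $a=0$, each $c\neq0$ contributes $1$, and $c=0$ gives non-reduced schemes.

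\emph{The ideal $(xy,x^{i+1},y^{j+1})$, $i,j\geq1$.} Take the pairs $(a,Z)$ with $Z\subset\{xy=a\}$ such that $1,x,\dots,x^i,y,\dots,y^j$ is a basis of $\OO_Z$. This family is smooth over $\mathcal A_k$ because $xy=a$ is versal. It is contracted by giving $x,y$ the weights $j,i$. The terms $a\neq0$ give $-(q-1)^2$. For $a=0$, the numbers of points on the two punctured axes are $(i+1,j)$, or $(i,j+1)$, or $(i,j)$ together with the origin. These give $(1+1-1)(q-1)^2$.

\emph{The ideal $(x^2,xy^2,y^3)$.} Take the $Z\subset\A^2$ for which $1,y,y^2,x,xy$ is a basis, and give $x,y$ the weights $3,2$. No three points of $Z$ have the same ordinate. If two do, the basis condition does not depend on their position on that line, so these terms sum to zero. Otherwise the ordinates are the roots of a squarefree quintic $P$, and $x\in\F_q[y]/(P)$. The condition is $\xi_0\xi_2\neq\xi_1^2$, where the $\xi_l=\operatorname{Res}(xy^l\,dy/P)$ are independent linear forms in $x$. The number of solutions does not depend on $P$, and $\sum_P\mu(P)=0$.
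\end{proof}

\begin{prop}\label{selfdual}
For $k\leq5$, the complex $K_k$ is self-dual.
\end{prop}
\begin{proof}
By \eqref{AK}, induction and the Krull--Schmidt theorem, it suffices to treat $A_k$. We may trivialize the bundle and work over the space $J$ of pairs $(D,f)$, where $D\in\Sym^k\A^1$ and $f$ is a cubic form over $\OO_D$. Let $\mathcal W$ be the space of pairs $(Z,f)$, where $Z\in\operatorname{Hilb}^k(\A^1\times\PP^1)$ lies over $D$ and $f|_Z=0$. The map $\mathcal W\to J$ is proper, and $A_k$ is the direct image of the sign sheaf extended by zero. The conditions imposed by $Z$ are independent unless $Z$ meets a fibre in length at least 5. So for $k\leq4$, $\mathcal W$ is a vector bundle over the Hilbert scheme, and Lemma \ref{clean} applies.

For $k=5$, blow up the locus $\mathcal Z$ of schemes contained in a fibre. Near it, $Z$ is given by $P(x)=0$ and $t=\eta(x)$, with $\eta$ taken modulo $P$, and $\mathcal Z$ is the locus where $\eta$ is constant. The sign sheaf depends only on $P$, so it remains clean on the blow-up. Write $f=\sum_j(t-\eta_0)^jf_j(x)$, where $\eta_0$ is the constant coefficient of $\eta$. Four of the conditions determine $f_0$. After division by the exceptional divisor, the fifth restricts on that divisor to $\operatorname{Res}(\bar\eta f_1\,dx/P)=0$, where $[\bar\eta]\in\PP^3$ is the normal direction. This is a nonzero linear condition on $f_1$. The strict transform of $\mathcal W$ is thus a vector bundle over the blow-up, and it gives a self-dual direct image on $J$.

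This direct image is again $A_5$. Indeed, for fixed $f$, the reduced configurations lying over $\mathcal Z$ form, in either space, the empty set or a projective bundle over $B(\PP^1,5)$. They are therefore trivial.
\end{proof}

\subsection{At most four singular points}
\begin{lem}\label{four}
Fix $E$ of degree $g+2$ with $\alpha\geq1$, and let $r\leq4$. The twisted cohomology with compact supports of $\{(f,Z):Z\in B(\Sing C_f,r)\}$ is a sum of $\binom4r$ terms of the form $\Q(-j)[-2j]$. If $\delta\geq0$, the alternating sum over $r$ of the traces of Frobenius is
$$q^{n+4}(1-x)(1-x^2)\big(1-(1+q)x^{c_1}+qx^{c_2}\big),\qquad x=q^{-1},\quad c_j=j+\min(2j,\delta+1).$$
\end{lem}
\begin{proof}
Let $\Gamma=\{Y=0\}$. The sheaf $W_Z\subset W$ of forms singular at $Z$ is filtered by the order of vanishing along $\Gamma$. Its four graded degrees are obtained from \eqref{degrees} by subtracting a vector for each fibre. This vector depends only on the numbers of points on and off $\Gamma$ in the fibre; we call these numbers the \emph{pattern} of $Z$. The vector is $(2,1,0,0)$ for a point on $\Gamma$, $(0,0,1,2)$ for a point off $\Gamma$, their sum for one of each, and $(1,1,2,2)$ for two points off $\Gamma$. Its entries are always at most 2.

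The number $h^0(W_Z)$ is the sum of the $h^0$ of the graded pieces if the last three degrees are at least $-1$. The same holds if $\delta<0$ and the last two are at least $-1$. Now $\beta\geq4$, and $\alpha\geq3$ if $\delta\geq0$. So only the last degree can fail. It is at least $(g+2+3e)/2-2v$, where $v$ is the number of fibres with points off $\Gamma$. Thus it can fail only if $e\leq1$ and $v\geq3$.

Set this case aside. Patterns with two or more points off $\Gamma$ in one fibre are trivial. The remaining configurations with $r_0$ points on $\Gamma$ and $r_1$ off it form an $\A^{r_1}$-bundle over $B(\PP^1,r_0)\times B(\PP^1,r_1)$, and the total vector is $(2r_0,r_0,r_1,2r_1)$. Only $r_0,r_1\leq2$ contribute, and they give the statement.

Now let $e\leq1$ and $v\geq3$. The pieces just described are trivial, and we check that the loci where $h^0$ jumps are trivial too. Choose a section $\Gamma'$ disjoint from $\Gamma$ that contains the largest possible number $l$ of points of $Z$. With respect to $\Gamma'$, the degrees \eqref{degrees} are at least $(4,4,4,4)$ if $e=0$, and at least $(6,5,4,3)$ if $e=1$.

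If $l\geq3$, then $\Gamma'$ is unique and $h^0(W_Z)$ depends only on $r$ and $l$. Within each piece, fixing $\Gamma'$ and the remaining point leaves $B(\PP^1,j)$ with $j\geq3$, or $B(\A^1,j)$ with $j\geq2$. So these loci are trivial.

If $l\leq2$, we claim that $h^1(W_Z)=0$. When $r-l\leq2$, all four degrees with respect to $\Gamma'$ are at least $-1$. Otherwise $r=4$, $l=1$ and $e=0$. Then at least three of the points lie on a smooth curve of bidegree $(1,1)$. With respect to this curve the degrees start from at least $(7,5,3,1)$, and again they remain at least $-1$. Hence $h^0(W_Z)=n+4-3r$ on the rest of each piece.
\end{proof}

\subsection{Curves with a multiple section}
\begin{lem}\label{nonred}
$H^\bullet_c(\V^+\setminus X_n^+;\mathsf R^{\geq5})=0$.
\end{lem}
\begin{proof}
If $f=0$, the singular locus is a Hirzebruch surface, and the claim is clear. Otherwise write $f=\ell^2\ell'$ as in the proof of Proposition \ref{const}, and stratify by $\deg L$. Here $L_2=L$ and $\deg L_1=3\deg L-\deg E$, so $\deg L\geq0$. If $\deg L=0$, then $\ell'$ splits the extension. Hence $\alpha\geq1$ if and only if $0<\deg L<\deg E$, and a stratum consists of all triples $(E,L,f)$ with given degrees.

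The section $\Gamma=\{\ell=0\}$ lies in $\Sing C_f$, so configurations with at least three points on $\Gamma$ are trivial. If two singular points off $\Gamma$ lie in one fibre, the whole fibre is singular, and these configurations are trivial too. There remain those with $j\geq3$ points off $\Gamma$, in distinct fibres. Apply the elementary transformation at these points. The new marked points are the points of the transformed section in these fibres, and $f'$ vanishes at them automatically. So the stack of such configurations has a factor $B(\PP^1,j)$, and it is trivial.
\end{proof}

\end{document}
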